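\documentclass[11pt,reqno,a4paper]{amsart}
\usepackage{amsfonts,amssymb,mathrsfs}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{rmk}[thm]{Remark}
\numberwithin{equation}{section}

\newcommand{\p}{\partial}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Sp}{\mathbb{S}^2}
\newcommand{\vpi}{\varphi}
\newcommand{\norm}[1]{\Vert#1\Vert}
\newcommand{\jv}{\langle v\rangle}
\newcommand{\re}{\operatorname{Re}}
\newcommand{\im}{\operatorname{Im}}
\newcommand{\fp}{\operatorname{f.p.}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\cW}{\mathcal{W}}
\newcommand{\cY}{\mathcal{Y}}
\newcommand{\step}[1]{\smallskip\noindent{\bf #1}}

\begin{document}

\title[Optimal analytic smoothing for the Landau equation]
{Optimal analytic smoothing effect for the spatially homogeneous
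Landau equation with hard potentials}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We determine how far the smoothing effect of the spatially homogeneous
Landau equation goes in the hard potential case. Every solution with
finite energy, other than a Dirac mass, becomes analytic in time and
velocity jointly. The analytic class is optimal: a solution which is
not a Maxwellian is not entire, hence not ultra-analytic, at any large
time, or at any positive time outside a set of capacity zero. We also
find the best constant for the radius of analyticity at large times.
It is given by the positive zero of a Kummer function.
\end{abstract}

\maketitle

\section{Introduction}

We consider the Cauchy problem for the spatially homogeneous Landau
equation
\begin{equation}\label{Landau}
 \p_tf=Q(f,f),\qquad f|_{t=0}=f_0,
\end{equation}
where $f(t,v)\ge0$, $v\in\R^3$, and
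\[
 Q(g,f)=\nabla\cdot(\bar a_g\nabla f-\bar b_gf)
       =\bar a_g:\nabla^2f-\bar c_gf .
\]
The coefficients are
\begin{gather*}
 \bar a_g=a*g,\qquad a(v)=|v|^\gamma\big(|v|^2I-v\otimes v\big),\\
 \bar b_g=-2(|v|^\gamma v)*g,\qquad \bar c_g=-2(\gamma+3)|v|^\gamma*g.
\end{gather*}
Throughout the paper the potential is hard, that is, $0<\gamma\le1$.

Desvillettes and Villani \cite{DV1} constructed solutions which are
smooth for $t>0$. Chen, Li and Xu \cite{CLX} proved that these
solutions are analytic in $v$: for each $t_0>0$ there is $c_0>0$ with
\begin{equation}\label{CLX}
 \norm{e^{c_0(-\Delta)^{1/2}}f(t)}_{L^2}\le C(t+1),\qquad t\ge t_0.
\end{equation}
Fournier and Heydecker \cite{FH} extended the analyticity to all weak
solutions of finite energy except Dirac masses, and proved the creation
of Gaussian moments. For small perturbations of a Maxwellian, Li and Xu
\cite{LX} obtained smoothing in the Gelfand--Shilov class $S^1_1$, and
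Xu and Xu \cite{XX} obtained analyticity in time. See \cite{CaLX} for
the inhomogeneous equation.

For Maxwellian molecules, $\gamma=0$, much more is true. The solutions
become ultra-analytic, like those of the heat equation \cite{MX,MPX}.
The authors of \cite{CLX} mention this stronger effect, and regard
analyticity as the reasonable aim for $\gamma>0$ because the kernel $a$
is singular at the origin. That singularity does not decide the
question, since $a*f$ is at least as regular as $f$ and the equilibria
are entire. To our knowledge, no upper bound for the regularity of the
solutions has been proved. We show that analyticity is indeed optimal.
The obstruction comes from the complex zeros of the diffusion
coefficient of the Maxwellian.

We fix some notation. Let $\jv=(1+|v|^2)^{1/2}$, and let $H^m_s$ be the
Sobolev space with weight $\jv^s$. By a \emph{regular solution} we mean
a solution $0\le f\in C^\infty(]0,\infty[;\mathcal S(\R^3))$ such that
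\begin{equation}\label{uniform}
 \sup_{t\ge t_0}\norm{f(t)}_{H^m_s}<\infty
 \qquad\text{for all }t_0>0,\ m,s\ge0,
\end{equation}
normalized by
\[
 \int f\,dv=1,\qquad\int vf\,dv=0,\qquad\int|v|^2f\,dv=3 .
\]
The normalization is achieved by translation and scaling. The
equilibrium is then $M=(2\pi)^{-3/2}e^{-|v|^2/2}$. We write
$H=L^2(M^{-1}dv)$, with norm $\norm\cdot$ and scalar product
$\langle\cdot,\cdot\rangle$. The linearized operator
\[
 L\vpi=-Q(M,\vpi)-Q(\vpi,M)
\]
is self-adjoint and nonnegative in $H$, and has discrete spectrum. Its
smallest positive eigenvalue is denoted by $\lambda_1$. The letters
$C,c,N$ denote positive constants which may change from line to line.

We use three known results on \eqref{Landau}. First, every weak
solution whose initial datum is a probability measure of finite energy,
and not a Dirac mass, satisfies \eqref{uniform}
\cite[Theorem 5]{FH}. Thus our theorems apply to all these solutions.
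Second, $\bar a_f\ge c\jv^\gamma I$, with $c$ depending only on
$\gamma$ and on the mass, energy and entropy
\cite[Proposition 4]{DV1}. Third, $f(t)\to M$ in $L^1$ as
$t\to\infty$ \cite{DV2,Car}.

We measure analyticity by
\[
 \rho(t)=\sup\big\{R:\ f(t,\cdot)\text{ extends holomorphically to }
 \{z\in\C^3:|z|<R\}\big\}.
\]
If $e^{c_0(-\Delta)^{1/2}}f(t)\in L^2$, then $\rho(t)\ge c_0$. If
$f(t)$ is ultra-analytic, that is,
$\norm{\p^\beta f(t)}_{L^2}\le C^{|\beta|+1}(\beta!)^\sigma$ with
$\sigma<1$, then $\rho(t)=\infty$. Finally let $\rho_*=\rho_*(\gamma)$
be the unique positive solution of
\begin{equation}\label{rhostar}
 {}_1F_1\Big(-\frac\gamma2;\frac52;\frac{\rho_*^2}{2}\Big)=0 .
\end{equation}
It is unique because all Taylor coefficients of this Kummer function
after the first are negative. One has $\rho_*(1)\approx2.66$, and
$\rho_*(\gamma)\to\infty$ as $\gamma\to0$.

Our results are the following.

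\begin{thm}\label{thm1}
Let $f$ be a regular solution and $t_0>0$. There is a constant $C$,
depending only on $\gamma$, $t_0$ and the bounds \eqref{uniform}, such
that for all $t\ge t_0$, $v\in\R^3$, $k\in\mathbb N$ and
$\beta\in\mathbb N^3$,
\[
 |\p_t^k\p_v^\beta f(t,v)|\le
 C^{k+|\beta|+1}\,k!\,\beta!\,\jv^{-|\beta|}e^{-|v|^2/5}.
\]
\end{thm}

\begin{thm}\label{thm2}
Let $f\not\equiv M$ be a regular solution. Then
\[
 \limsup_{t\to\infty}\rho(t)<\infty .
\]
The set of times $t>0$ at which $f(t,\cdot)$ is entire is bounded and
has logarithmic capacity zero, hence Hausdorff dimension zero.
\end{thm}

\begin{thm}\label{thm3}
Let $f\not\equiv M$ be a regular solution. There is an eigenvalue
$\lambda\ge\lambda_1$ of $L$ such that $e^{\lambda t}(f(t)-M)$
converges in $H$ to a nonzero eigenfunction. Moreover:

{\rm(i)} For every $c_0<\rho_*$ and all large $t$,
\[
 \norm{e^{c_0(-\Delta)^{1/2}}(f(t)-M)}_{L^2}\le Ce^{-\lambda t}.
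\]

{\rm(ii)} If $\lambda=\lambda_1$, then $\rho(t)\to\rho_*$. In
particular $e^{c_0(-\Delta)^{1/2}}f(t)\notin L^2$ for every
$c_0>\rho_*$ and all large $t$.

{\rm(iii)} Let $u\in C_0^\infty(\R^3)$ be real, with $Mu$ orthogonal
to $\ker L$ but not to $\ker(L-\lambda_1)$. For small
$\varepsilon\neq0$ there is a regular solution with
$f_0=M(1+\varepsilon u)$ and $\lambda=\lambda_1$.
\end{thm}

\begin{rmk}
Theorem \ref{thm1} contains \eqref{CLX} for $\gamma>0$. It gives
analyticity in time without any smallness assumption, and a radius of
analyticity in $v$ which grows linearly with $|v|$. By Theorem
\ref{thm2}, $\gamma=0$ is the only value in $[0,1]$ with ultra-analytic
smoothing. By Theorem \ref{thm3}, $\rho_*$ is the supremum of the
constants $c_0$ for which \eqref{CLX} holds, for $t_0$ large, for every
regular solution.
\end{rmk}

\begin{rmk}
Two points are not settled here. We do not prove that the exceptional
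set in Theorem \ref{thm2} is empty. When $\lambda>\lambda_1$ we prove
only that $\rho_*\le\liminf\rho(t)\le\limsup\rho(t)<\infty$.
\end{rmk}

Section \ref{s2} proves the three theorems, assuming three lemmas.
Lemma \ref{cont} continues the solution around the zeros of the
diffusion coefficient, and is proved in Section \ref{s3}. Lemmas
\ref{notentire} and \ref{ground} give the singularities of the
eigenfunctions of $L$, and are proved in Sections \ref{s4} and
\ref{s5}.

\section{Proof of the main results}\label{s2}

We first show that every regular solution belongs to $H$ for $t>0$.
Gaussian bounds with some exponent are known \cite{FH,Sn}. We need an
exponent larger than $1/4$.

\begin{lem}\label{gauss}
For $t\ge t_0>0$ we have
$|\p_t^k\p^\beta f(t,v)|\le C_{k,\beta}\,e^{-2|v|^2/7}$.
\end{lem}

\begin{proof}
We have $\bar a_f[v,v]=\int|v-v_*|^\gamma|v\times v_*|^2f(v_*)dv_*$.
By the normalization and \eqref{uniform}, as $|v|\to\infty$ and
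uniformly for $t\ge t_0/2$,
\begin{equation}\label{asy}
\begin{gathered}
 \bar a_f[v,v]\le(3+o(1))|v|^{\gamma+2},\qquad
 \operatorname{tr}\bar a_f=(2+o(1))|v|^{\gamma+2},\\
 \bar b_f\cdot v=-(2+o(1))|v|^{\gamma+2},\qquad
 \bar c_f=O(|v|^\gamma).
\end{gathered}
\end{equation}
Put $\epsilon=3/10$, $x=\epsilon|v|^2/n$ and $w_n=(1+x)^{-n}$, where
$n$ is real. Since $12\epsilon^2<4\epsilon$, for all large $n$ we get
\[
 \frac{Q(f,w_n)}{w_n}
 =\frac{4\epsilon^2(1+\frac1n)\bar a_f[v,v]}{(1+x)^2}
 -\frac{2\epsilon\operatorname{tr}\bar a_f}{1+x}-\bar c_f
 \le C-c\frac{|v|^{\gamma+2}}{1+x},
\]
with $C,c$ independent of $n$. Also
\[
 -\p_n\log w_n=\log(1+x)-\frac x{1+x}\le C\frac{x^{1+\gamma/2}}{1+x}.
\]
Hence $e^{Ct}w_{n(t)}$ is a supersolution for $\p_t-Q(f,\cdot)$ if
$n'=c'n^{1+\gamma/2}$ with $c'$ small. Choose the initial value $n_0$
so large that $n$ blows up after a time $\tau\le t_0/2$. By
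\eqref{uniform}, $f(t-\tau)\le Cw_{n_0}$. Before the blow-up time,
$f/w_n\to0$ at infinity, so the maximum principle applies. It gives
$f(t)\le Ce^{-3|v|^2/10}$. Interpolation with \eqref{uniform} on unit
balls bounds the $v$-derivatives, and the equation then bounds the
$t$-derivatives.
\end{proof}

Let $V\subset H\subset V'$ be Guo's space \cite{Guo}. For
$\vpi=\sqrt M\psi$ its norm is
\[
 \norm\vpi_V^2=\int\jv^\gamma
 \big(|\nabla\psi|^2+|v\times\nabla\psi|^2+\jv^2|\psi|^2\big)dv .
\]
The first estimate below is standard; see \cite{Guo,LX}. The point of
the second is that $f$ need not be close to $M$.

\begin{lem}\label{tri}
For every affine vector field $X$, with $|X|$ the size of its
coefficients,
\[
 \norm{Q(g,\vpi)}_{V'}\le C\norm g\,\norm\vpi_V,\qquad
 \norm{\nabla\cdot(X\vpi)}_{V'}\le C|X|\,\norm\vpi_V .
\]
If $f$ is a regular solution, $t\ge t_0$ and $\vpi$ is real, then
\begin{equation}\label{garding}
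 -\langle Q(f(t),\vpi),\vpi\rangle\ge c\norm\vpi_V^2-C\norm\vpi^2 .
\end{equation}
\end{lem}

\begin{proof}
For real $\vpi_1=\sqrt M\psi_1$ we have
\[
 -\langle Q(g,\vpi),\vpi_1\rangle=\int
 \Big(\bar a_g\big(\nabla\psi-\tfrac v2\psi\big)-\bar b_g\psi\Big)
 \cdot\big(\nabla\psi_1+\tfrac v2\psi_1\big)dv .
\]
Since $a(v)[\xi,\xi]=|v|^\gamma|v\times\xi|^2$, we have
$\bar a_{|g|}[\xi,\xi]\le C\norm g\jv^\gamma(|\xi|^2+|v\times\xi|^2)$.
Also $|\bar b_g|\le C\norm g\jv^{\gamma+1}$. This gives the first
bound. The second follows by integration by parts from
$|X(v)|\le C|X|\jv$. For $g=f$ and $\vpi_1=\vpi$, the right side above
equals
\[
 \int\bar a_f[\nabla\psi,\nabla\psi]\,dv
 -\int\Big(\tfrac14\bar a_f[v,v]+\tfrac12\bar b_f\cdot v
 -\tfrac12\bar c_f\Big)\psi^2dv .
\]
By \eqref{asy} the last bracket is at most
$(-\frac14+o(1))|v|^{\gamma+2}$. Restricting the convolution to
$|v_*|\le2$ gives
$\bar a_f[\xi,\xi]\ge c|v|^\gamma|v\times\xi|^2-C\jv^\gamma|\xi|^2$.
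Together with $\bar a_f\ge c\jv^\gamma I$, this proves
\eqref{garding}.
\end{proof}

Thus $L$ is associated with a closed form on $V$, which is compactly
embedded in $H$. This form is
\begin{equation}\label{form}
 \langle L(Mu),Mu'\rangle=\frac12\iint MM_*\,a(v-v_*)
 [\nabla u-\nabla u_*,\nabla u'-\nabla u'_*]\,dv\,dv_*,
\end{equation}
and $\ker L=M\operatorname{span}\{1,v,|v|^2\}$; see \cite{Guo}.

We obtain analyticity by the parameter trick (see Angenent \cite{An}),
applied to the symmetries of the equation. Let
$X(v)=\mu v+\zeta\times v+y$, with flow $g_\tau$. For real $X$ and
$\kappa>0$, the function
\begin{equation}\label{transf}
 F(\tau,v)=e^{3\mu\tau}f(t_1+\kappa\tau,g_\tau v)
\end{equation}
solves, with $F_0=f(t_1)$,
\begin{equation}\label{param}
 \p_\tau F=\kappa e^{\gamma\mu\tau}Q(F,F)+\nabla\cdot(XF),
 \qquad F(0)=F_0 .
\end{equation}
For $0<\ell\le1$ let
$\cW=L^2(0,\ell;V)\cap H^1(0,\ell;V')\subset C([0,\ell];H)$.

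\begin{lem}\label{flow}
Let $f$ be a regular solution and $t_1\ge t_0>0$. For complex
$(F_0,\kappa,X)$ near $(f(t_1),1,0)$, with $F_0\in H$, the problem
\eqref{param} has a unique solution $F$ near $f(t_1+\cdot)$ in $\cW$.
It is a bounded holomorphic function of $(F_0,\kappa,X)$. The sizes of
the neighborhoods and the bound depend only on $\gamma,t_0,\ell$ and
\eqref{uniform}.
\end{lem}

\begin{proof}
By Lemma \ref{tri}, $Q$ is a bounded bilinear map from $\cW\times\cW$
to $L^2(0,\ell;V')$. So \eqref{param} is a holomorphic equation between
Banach spaces. Its linearization in $F$ at $f(t_1+\cdot)$ is
\[
 \vpi\mapsto\big(\p_\tau\vpi-Q(f,\vpi)-Q(\vpi,f),\ \vpi(0)\big).
\]
We have \eqref{garding}, and
$\norm{Q(\vpi,f)}_{V'}\le C\norm\vpi$ by Lemmas \ref{gauss} and
\ref{tri}. By Lions' theorem \cite[Chapter 3]{LM}, the linearization is
an isomorphism from $\cW$ onto $L^2(0,\ell;V')\times H$, with a uniform
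bound for its inverse. The implicit function theorem applies.
\end{proof}

By Lemma \ref{gauss}, the function \eqref{transf} belongs to $\cW$ and
depends continuously on real $(\kappa,X)$ near $(1,0)$. It therefore
coincides with the solution given by Lemma \ref{flow}.

\begin{proof}[Proof of Theorem \ref{thm1}]
Let $\ell=\min(1,t_0/2)$ and $t_1=t-\ell$. Write $g_\ell v=mRv+y$, with
$m$ a scalar and $R$ a rotation, and use $(m,R,y)$ as holomorphic
coordinates in place of $X$. By Lemma \ref{flow},
\[
 G(\kappa,m,R,y)=f(t_1+\kappa\ell,\,mR\cdot+y)\in H
\]
extends to a bounded holomorphic function on a fixed complex
neighborhood of $(1,1,I,0)$. The identity $\nabla_vG=mR^T\nabla_yG$
holds for real parameters, hence for complex ones. So all
$v$-derivatives of $G$ are bounded in $H$ on a smaller neighborhood.
Sobolev's inequality on unit balls gives $|G(v)|\le Ce^{-|v|^2/5}$.

For $|v|\ge1$ and small $w$ we can write $v+\jv w=mRv$, with $(m,R)$
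near $(1,I)$ and holomorphic in $w$, uniformly in $v$. For $|v|\le1$ we
take $y=\jv w$ instead. Hence
$(\tau,w)\mapsto f(t+\tau,v+\jv w)$ is holomorphic on a fixed polydisc
and bounded by $Ce^{-|v|^2/5}$. Cauchy's inequalities finish the proof.
\end{proof}

From now on $f\not\equiv M$ and $h=f-M$. By Lemma \ref{gauss} and the
convergence in $L^1$, $h(t_1+\cdot)\to0$ in $\cW$ as $t_1\to\infty$. So
for large $t$ we may repeat the last proof with $\ell=1$ and with $M$
as the reference solution. Since $F$ is Lipschitz in $F_0$, we obtain
$\delta>0$ such that
\begin{equation}\label{cone}
 |\p_t^kh(t,z)|\le C^{k+1}k!\,\norm{h(t-1)}\,e^{-|\re z|^2/5}
 \quad\text{if }|\im z|\le\delta\langle\re z\rangle,
\end{equation}
and
\begin{equation}\label{sob}
 \norm{\p^\beta h(t)}\le C_\beta\norm{h(t-1)} .
\end{equation}

Let $\Pi_l$ be the projection of $L^2(\Sp)$ onto the space
$\mathcal H_l$ of spherical harmonics of degree $l$. For
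$|\im r|\le\delta$ put
\[
 h_{kl}(t,r)=\Pi_l\big[\omega\mapsto\p_t^kh(t,r\omega)\big].
\]
This is $r^l$ times an even holomorphic function of $r$. The first part
of the next proposition is analogous to a theorem of Foias and Saut
\cite{FS} for the Navier--Stokes equations.

\begin{prop}\label{large}
There are $\lambda\ge\lambda_1$ and $\phi\ne0$ such that
$L\phi=\lambda\phi$, $\phi/\sqrt M\in\mathcal S$ and
$e^{\lambda t}h(t)\to\phi$ in $H$. For every $\Sigma>0$ and all large
$t$,
\begin{equation}\label{angular}
 \norm{h_{kl}(t,r)}_{L^2(\Sp)}\le
 C_\Sigma C^kk!\,e^{-\lambda t-\Sigma l-(\re r)^2/5},
 \qquad k,l\ge0,\quad|\im r|\le\delta .
\end{equation}
\end{prop}

\begin{proof}
\step{Step 1. The time-one map.}
Fix $j\in\{1,2,3\}$ and take $X(v)=\zeta e_j\times v$ with
$\zeta\in\C$. Apply Lemma \ref{flow} around $M$ with $\ell=1$ and
$F_0=M+g$, and put $S_{\kappa,\zeta}g=F(1)-M$. This map is holomorphic
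and vanishes at $g=0$. It preserves $(\ker L)^\perp$, by the
conservation laws and the rotation invariance of $\ker L$. For
$\kappa=1$ and $\zeta=0$ we have
\begin{equation}\label{quad}
 F(\tau)-M=e^{-\tau L}g+O(\norm g^2),\qquad0\le\tau\le1 .
\end{equation}
Hence, with $q=e^{-3\lambda_1/4}$, there is $\eta>0$ such that
\begin{equation}\label{contr}
 \norm{S_{\kappa,\zeta}g}\le q\norm g\qquad\text{if }g\perp\ker L
 \text{ and }\norm g,\ |\kappa-1|,\ |\zeta|\le\eta .
\end{equation}
Fix $T$ large. Put $h_n=h(T+n)\perp\ker L$ and $x_n=\norm{h_n}$.

\step{Step 2. The decay is at most exponential.}
For real $\kappa$ we have $h(T+n\kappa)=S_{\kappa,0}^nh(T)$. By
\eqref{contr}, $h$ extends to a bounded holomorphic function on the
union of the discs $|t-T-n|<\eta n$. This union contains a sector
around a real half-line. If $x_{n+1}=O(x_n^{3/2})$, then $h$ decays
doubly exponentially on that half-line, and so vanishes there by the
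Phragm\'en--Lindel\"of principle. Theorem \ref{thm1} then gives
$f\equiv M$, which is excluded. Therefore $x_n>0$ for all $n$ and, with
$q_n=x_{n+1}/x_n$, the sequence $q_n^2/x_n$ is unbounded.

By \eqref{quad} and $\norm{e^{-L}g}^2\le\norm g\,\norm{e^{-2L}g}$, we
have $x_{n+1}^2\le x_nx_{n+2}+Cx_n^3$, that is,
\[
 q_{n+1}\ge q_n-Cx_n/q_n .
\]
Choose $n$ with $q_n^2\ge4Cx_n/(1-q)$. Since
$\sum_{m\ge n}x_m\le x_n/(1-q)$, induction gives $q_m\ge q_n/2$ for all
$m\ge n$. So $\lambda=\sup\{\mu:x_n=O(e^{-\mu n})\}$ is finite and
positive.

Choose $\lambda<\mu'<\mu''<2\lambda$ with no eigenvalue in
$]\lambda,\mu'']$. Then $h_{n+1}=e^{-L}h_n+O(e^{-\mu''n})$. Projecting
on each eigenvalue $\mu\le\lambda$, and on the rest of the spectrum,
we get
\[
 h_n=\sum_{\mu\le\lambda}e^{-\mu n}\phi_\mu+O(e^{-\mu'n}),
 \qquad L\phi_\mu=\mu\phi_\mu .
\]
By the definition of $\lambda$, the terms with $\mu<\lambda$ vanish,
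$\lambda$ is an eigenvalue and $\phi_\lambda\ne0$. By \eqref{quad},
$e^{\lambda t}h(t)\to\phi=e^{\lambda T}\phi_\lambda$. By \eqref{sob},
all derivatives of $\phi$ are in $H$. So the Hermite coefficients of
$\phi/\sqrt M$ decrease rapidly, and $\phi/\sqrt M\in\mathcal S$.

\step{Step 3. Angular regularity.}
Write $t=t_1+n+1$ with $t_1\in[T,T+1[$. For real $\zeta$, the function
$S^n_{1,\zeta}h(t_1)$ is $h(t-1)$ composed with the rotation of angle
$n\zeta$ around $e_j$. By \eqref{contr} it is holomorphic and small for
$|\zeta|<\eta$. Use it as the initial perturbation in the proof of
\eqref{cone}. The identity $\nabla_vG=mR^T\nabla_yG$ holds for real
$\zeta$, hence for all $\zeta$, so that proof applies.

Let $J_j$ be the self-adjoint generators of rotations in $L^2(\Sp)$,
and let $u=\p_t^kh(t,r\,\cdot)$. We have shown that
$\zeta\mapsto e^{in\zeta J_j}u$ extends holomorphically to
$|\zeta|<\eta$, with norm at most $b=C^{k+1}k!\,e^{-(\re r)^2/5}$. By
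the spectral theorem, with $u_l=\Pi_lu$,
\[
 (\cosh(\eta nJ_j)u_l,u_l)_{L^2(\Sp)}\le b^2 .
\]
Since $\sum J_j^2=l(l+1)$ on $\mathcal H_l$, there is $j$ with
$\norm{J_ju_l}_{L^2}^2\ge\frac{l^2}3\norm{u_l}_{L^2}^2$. The function
$x\mapsto\cosh\sqrt x$ is convex, so Jensen's inequality gives
$\norm{u_l}_{L^2}\le2be^{-cnl}$. For $l\ge2\lambda/c$ and large $t$
this implies \eqref{angular}. The other values of $l$ are covered by
\eqref{cone}.
\end{proof}

Write $v=r\omega$ and $s=r^2/2$. The radial diffusion coefficient of
the Maxwellian is $A(s)=\bar a_M(v)[\omega,\omega]$. We shall see in
Lemma \ref{polar} that
\begin{equation}\label{A}
\begin{aligned}
 A(s)&=A(0)\,{}_1F_1\big(-\tfrac\gamma2;\tfrac52;-s\big)\\
 &=A(0)+c\int_0^1(1-e^{-\theta s})\,
 \theta^{-1-\gamma/2}(1-\theta)^{(3+\gamma)/2}d\theta ,
\end{aligned}
\end{equation}
with $A(0)>0$ and $c>0$. In particular
\begin{equation}\label{zerofree}
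 \re A(r^2/2)\ge A\big(-(\im r)^2/2\big)>0
 \qquad\text{if }|\im r|<\rho_* .
\end{equation}

We now state the three main lemmas.

\begin{lem}\label{cont}
Let $\cD$ be an open triangle with a vertex $r_0>0$. Assume that
$\overline\cD\setminus\{r_0\}\subset\{\im r>0\}$ and that
$A(r^2/2)\ne0$ on $\overline\cD$. Let $\Sigma>0$. For all large $t$,
every $h_{0l}(t,\cdot)$ continues holomorphically to $\cD$, and
\[
 \sup_{r\in\cD}\norm{h_{0l}(t,r)}_{L^2(\Sp)}\le Ce^{-\lambda t-\Sigma l},
\]
with $C$ independent of $t$ and $l$.
\end{lem}

In the next two lemmas, $P$ is a real harmonic polynomial, homogeneous
of degree $l$, and $\vpi=MP(v)U(s)\ne0$ is a real function with
$\vpi/\sqrt M\in\mathcal S$ and $L\vpi=\lambda\vpi$, $\lambda>0$.

\begin{lem}\label{notentire}
The function $U$ is not entire.
\end{lem}

\begin{lem}\label{ground}
If $\lambda=\lambda_1$, then $U$ has no holomorphic extension to a
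neighborhood of the segment $[-\rho_*^2/2,0]$.
\end{lem}

Since $L$ commutes with rotations, each component of $\phi$ in a real
basis of spherical harmonics is either zero or a function $\vpi$ of
this kind. We fix a nonzero component $MPU$.

\begin{proof}[Proof of Theorem \ref{thm2}]
We claim that
\begin{equation}\label{claim}
 \limsup_{t\to\infty}\rho(t)>R\quad\Longrightarrow\quad
 U(r^2/2)\text{ is holomorphic for }|\re r|+|\im r|<R .
\end{equation}
Take $t_n\to\infty$ with $\rho(t_n)>R$. Then $h_{0l}(t_n,\cdot)$ is
holomorphic for $|r|<R$. The zeros of $A$ are countable, so we can
choose $r_0<R$, as close to $R$ as we wish, such that $A(r^2/2)\neq0$
on the segment $[r_0,ir_0]$. Apply Lemma \ref{cont} to a thin triangle
in $\{|r|<R\}$ which contains $]r_0,ir_0]$. It shows that
$e^{\lambda t_n}h_{0l}(t_n,\cdot)$ is bounded on the segment, uniformly
for large $n$. By parity and conjugation, the same holds on the
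boundary of the square $|\re r|+|\im r|<r_0$. By the maximum principle
it holds inside. Montel's theorem and $e^{\lambda t_n}h(t_n)\to\phi$
give \eqref{claim}.

If $\limsup\rho(t)=\infty$, then $U$ is entire, which contradicts Lemma
\ref{notentire}. This proves the first assertion, and the boundedness
of the exceptional set.

Fix $t_0>0$. By Theorem \ref{thm1}, the functions
\[
 u_m(t)=\frac1m\log\max_{|\beta|=m}\frac{|\p_v^\beta f(t,0)|}{\beta!}
\]
are subharmonic, and uniformly bounded above, on a connected complex
neighborhood of $[t_0,\infty[$. Let $u=\limsup u_m$. For real $t$,
$u(t)=-\infty$ exactly when $f(t)$ is entire. By the Brelot--Cartan
theorem \cite[Section 3.4]{Ra}, the upper regularization $u^*$ is
subharmonic and equals $u$ outside a polar set. It is not identically
$-\infty$, by the first assertion. So $\{u=-\infty\}$ is polar.
Countable unions of polar sets are polar, and we let $t_0\to0$.
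\end{proof}

\begin{proof}[Proof of Theorem \ref{thm3}]
The convergence is contained in Proposition \ref{large}.

(i) Let $c_0<c_1<\rho_*$. It is enough to show that for large $t$
\begin{equation}\label{tube}
 |h(t,x+iy)|\le Ce^{-\lambda t-|x|^2/5},\qquad|y|\le c_1,
\end{equation}
since then $|\hat h(t,\xi)|\le Ce^{-\lambda t-c_1|\xi|}$. For
$|x|\ge c_1/\delta$ this is \eqref{cone}. The remaining points
$z=x+iy$ lie in a ball $|z|<R$. If $r^2=z\cdot z$, then $|r|<R$ and
$|\im r|\le|y|$.

The rectangle $|\re r|\le R$, $|\im r|\le c_1$ is covered by the strip
$|\im r|<\delta$, a wide triangle $\cD\subset\{0<\im r<\rho_*\}$ with
vertex $1$, and the conjugate of $\cD$. By \eqref{angular},
\eqref{zerofree}, Lemma \ref{cont} and the maximum principle, the even
function $r^{-l}h_{0l}(t,r)$ is bounded on this rectangle by
$C_\Sigma c_1^{-l}e^{-\lambda t-\Sigma l}$. The homogeneous harmonic
polynomial $u[z]$ which extends $u\in\mathcal H_l$ satisfies
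$|u[z]|\le C^{l+1}|z|^l\norm u_{L^2(\Sp)}$. So for large $\Sigma$ the
series $\sum_lr^{-l}h_{0l}(t,r)[z]$ converges normally. Its sum extends
$h(t)$ and satisfies \eqref{tube}.

(ii) By (i), $\liminf\rho(t)\ge\rho_*$. If $\limsup\rho(t)>\rho_*$,
then \eqref{claim} contradicts Lemma \ref{ground}.

(iii) Start from $h_0=\varepsilon Mu$, with $\varepsilon$ so small that
$f_0\geq0$, and iterate $S_{1,0}$. By \eqref{contr} we obtain a global
real solution $F$ with $\norm{F-M}\le C|\varepsilon|$. By Lemma
\ref{tri}, \eqref{garding} holds with $F$ in place of $f$. Testing the
equation with the negative part of $F$ shows that $F\ge0$. So $F$ is a
weak solution, and it is regular by \cite{FH}. Let $P_1$ be the
projection onto $\ker(L-\lambda_1)$. By \eqref{quad}, \eqref{contr} and
$q^2e^{\lambda_1}<1$,
\[
 \lim_{n\to\infty}e^{\lambda_1n}P_1(F(n)-M)
 =\varepsilon P_1(Mu)+O(\varepsilon^2)\ne0 .
\]
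Hence $\lambda=\lambda_1$.
\end{proof}

\section{Proof of Lemma \ref{cont}}\label{s3}

We first separate variables in the nonlocal terms. For $j=0,2,4$ put
\[
 \Psi_j[\vpi]=|v|^{\gamma+j}*\vpi,\qquad
 \alpha_j=\frac{\gamma+3+j}2,\qquad
 C_j=\frac{2^{\alpha_j}\pi^{3/2}\Gamma(\alpha_j)}{\Gamma(\frac32-\alpha_j)}.
\]
Let $P$ be a harmonic polynomial, homogeneous of degree $l$, and let
$\nu=l+\frac32$. Define
\begin{align*}
 I_\alpha g(s)&=\frac1{\Gamma(\alpha)}\int_s^\infty
 (\sigma-s)^{\alpha-1}g(\sigma)\,d\sigma,\\
 \cR_\alpha g(s)&=\frac{s^{1-\nu}}{\Gamma(\alpha)}\fp\int_0^s
 \sigma^{\nu-\alpha-1}(s-\sigma)^{\alpha-1}I_\alpha g(\sigma)\,d\sigma .
\end{align*}
The finite part at $\sigma=0$ is defined by analytic continuation in
$\alpha$. It exists for $\alpha=\alpha_j$, because
$\nu-\alpha_j\notin\mathbb Z$. When $g$ is holomorphic, the paths may
be deformed, and this gives the continuation in $s$. In particular
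$I_\alpha g$ and $\cR_\alpha g$ are entire if $g$ is entire and
decreases rapidly on $[0,\infty[$. The following factorization of Riesz
potentials is classical; see \cite{Ru}.

\begin{lem}\label{riesz}
If $g\in\mathcal S([0,\infty[)$, then
$\Psi_j[Pg(s)]=C_jP\,\cR_{\alpha_j}g$.
\end{lem}

\begin{proof}
For $0<\alpha<\frac32$ we have
$(-\Delta)^{-\alpha}=\Gamma(\alpha)^{-1}\int_0^\infty
\tau^{\alpha-1}e^{\tau\Delta}d\tau$. For $b>0$,
\[
 e^{\tau\Delta}(Pe^{-bs})=\theta^\nu Pe^{-b\theta s},
 \qquad\theta=(1+2b\tau)^{-1}.
\]
Taking $\theta$ as the variable of integration gives
$(-\Delta)^{-\alpha}(Pg)=2^{-\alpha}P\cR_\alpha g$ for $g=e^{-bs}$. The
general case follows by density. Finally, we write
$(-\Delta)^{-\alpha}$ as a convolution with a multiple of
$|v|^{2\alpha-3}$, and continue analytically in $\alpha$.
\end{proof}

\begin{lem}\label{polar}
Formula \eqref{A} holds, and
$\bar a_M=A\,\omega\otimes\omega+B(I-\omega\otimes\omega)$ with
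$B=A+s(A'+A)$. If $\vpi$ has angular degree $l$, then
$Q(\vpi,M)=M\cN\vpi$, where
\begin{equation}\label{N}
\begin{aligned}
 \cN\vpi={}&-\frac{r^2\Psi_2[\vpi]+\Psi_2[r^2\vpi]}{\gamma+2}
 +2(\gamma+3)\Psi_0[\vpi]\\
 &-2\Psi_2[\vpi]
 +\frac{\gamma+4-l(l+1)}{(\gamma+2)(\gamma+4)}\Psi_4[\vpi].
\end{aligned}
\end{equation}
For $\vpi=MPU(s)$ write $\cN\vpi=P\,\cN_lU$. Then
\begin{equation}\label{ode}
\begin{aligned}
 -\frac{L\vpi}{MP}={}&2sAU''+\big((2l+3)A+2s(A'-A)\big)U'\\
 &+\Big(l(A'-A)-\frac{l(l+1)}2(A'+A)\Big)U+\cN_lU .
\end{aligned}
\end{equation}
\end{lem}

\begin{proof}
Since $a(v-v_*)v=a(v-v_*)v_*$, we have
\begin{equation}\label{Av}
 Av=\bar a_Mv=-\bar b_M=-\frac2{\gamma+2}\Psi_2[vM].
\end{equation}
Lemma \ref{riesz} with $l=1$, Euler's integral for ${}_1F_1$ and
$C_2>0$ give \eqref{A}. The relation $\nabla\cdot\bar a_M=\bar b_M$
gives $B$. Next,
\[
 Q(\vpi,M)=M\big(\bar a_\vpi[v,v]-2\Psi_2+2(\gamma+3)\Psi_0\big),\qquad
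 \bar a_\vpi=\frac{\gamma+3}{\gamma+2}\Psi_2I
 -\frac{\nabla^2\Psi_4}{(\gamma+2)(\gamma+4)} .
\]
Formula \eqref{N} follows from the identities
\begin{gather*}
 \nabla^2\Psi_4[v,v]=r^2\Delta\Psi_4-2r\p_r\Psi_4+l(l+1)\Psi_4,\qquad
 \Delta\Psi_4=(\gamma+4)(\gamma+5)\Psi_2,\\
 2r\p_r\Psi_4=(\gamma+4)\big(\Psi_4+r^2\Psi_2-\Psi_2[r^2\vpi]\big).
\end{gather*}
Writing $Q(M,Mu)=\nabla\cdot(M\bar a_M\nabla u)$ in polar coordinates
gives \eqref{ode}.
\end{proof}

\begin{proof}[Proof of Lemma \ref{cont}]
Fix a large $t$ and put $\varepsilon=e^{-\lambda t}$. We differentiate
the equation $k$ times in $t$ and project it on $\mathcal H_l$:
\begin{equation}\label{side}
\begin{aligned}
 A\,\p_r^2h_{kl}={}&h_{k+1,l}-\frac{2B}r\p_rh_{kl}
 +\Big(\frac{l(l+1)B}{r^2}+\bar c_M\Big)h_{kl}-M\cN h_{kl}\\
 &-\Pi_l\sum_{i=0}^k\binom kiQ(\p_t^ih,\p_t^{k-i}h).
\end{aligned}
\end{equation}
The functions $A,B,\bar c_M,M$ are entire in $r$. We solve \eqref{side}
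as an evolution in $r$, starting from $r_0$. This is a
Cauchy--Kovalevskaya argument in a scale of spaces, in the spirit of
\cite{Ni}. The loss of regularity falls on $(t,\omega)$, and
\eqref{angular} lets us afford a loss of any size.

\step{Step 1. The function space.}
Let $K\ge1$, to be chosen, and put
\[
 n=1+l+2k,\qquad
 \sigma(r)=\Sigma+K\big(\operatorname{diam}\cD-|r-r_0|\big)\ge\Sigma .
\]
Let $\cY$ be the space of families $Z=(Z_{kl})$ of holomorphic maps
$Z_{kl}:\cD\to\mathcal H_l$ with
\[
 |Z|=\sum_{k,l}\frac{(1+l)^2}{(2k)!}\,
 \sup_{r\in\cD}e^{n\sigma(r)}\norm{Z_{kl}(r)}_{L^2(\Sp)}<\infty .
\]
We multiply families by Leibniz's rule in $k$ and pointwise on $\Sp$.
Then $|ZZ'|\le C|Z||Z'|$. Indeed $\binom ki\le\binom{2k}{2i}$. Moreover,
for $l_1\le l_2$, a product of elements of $\mathcal H_{l_1}$ and
$\mathcal H_{l_2}$ has at most $2l_1+1$ components, all of degree at
most $l_1+l_2$, and
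$\norm u_{L^\infty}\le(2l_1+1)^{1/2}\norm u_{L^2}$ on
$\mathcal H_{l_1}$.

For $p\in[r_0,r]$ we have $\sigma(p)=\sigma(r)+K|r-p|$. Hence
\begin{equation}\label{int}
 \Big|\,n\int_{r_0}^rZ\,\Big|\le K^{-1}|Z| .
\end{equation}
The shift in $k$ satisfies $|(Z_{k+1,l})_{k,l}|\le|n^2Z|$.

We take $Z=(\p_r^2h_{kl})$ as the unknown. We recover $\p_rh$ and $h$
by integration, using their known values at $r_0$. By \eqref{angular},
applied with a sufficiently large exponent, and by \eqref{int},
\begin{equation}\label{low}
 |n\,\p_rh|+|n^2h|\le2K^{-1}|Z|+C_K\varepsilon .
\end{equation}

\step{Step 2. The nonlocal terms.}
Let $F_l(r)$ be the component of degree $l$ of a function $F$, and let
$\alpha=\alpha_j>1$. By Lemma \ref{riesz}, up to a constant independent
of $l$, the component of degree $l$ of $\Psi_j[F]$ is
\[
 r^{-l-1}\fp\int_0^rp^{2l+2-2\alpha}(r^2-p^2)^{\alpha-1}
 \int_p^\infty(p'^2-p^2)^{\alpha-1}p'^{\,1-l}F_l(p')\,dp'\,dp .
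\]
For $r\in\cD$ we take the outer integral along $[0,r_0]\cup[r_0,r]$.
For $p\in[r_0,r]$ we take the inner one along
$[p,r_0]\cup[r_0,\infty[$. Each difference of squares is factorized,
and the principal power of each factor is used. If $F$ is holomorphic
near $\R^3$ and $r$ is near $r_0$, this is the analytic continuation of
$\Psi_j[F]$, by Cauchy's theorem.

Write $\Psi_j=\Psi_j^0+\Psi_j^1$, where $\Psi_j^1$ is the part with
both $p$ and $p'$ on $[r_0,r]$. Both parts are holomorphic in $\cD$.
The part $\Psi_j^0$ involves only the values of $F_l$ on the real
half-line. The maximum principle for $r^{-l}F_l$ near $0$ gives
\[
 \sup_{\cD}\norm{\Psi_j^0[F]_l}_{L^2}\le
 C^{l+1}\sup_{|\im r|\le\delta}e^{(\re r)^2/6}\norm{F_l(r)}_{L^2}.
\]
Thus, if $F$ is a fixed polynomial times $\p_t^kh$, then $\Psi_j^0[F]$
is a known element of $\cY$. By \eqref{angular} its norm is at most
$C_K\varepsilon$, even after multiplication by $n^2$.

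Since $0\notin\overline\cD$, we have
$|p/r|^l|p/p'|^l\le e^{Cl|r-p'|}$ in $\Psi_j^1$. So
\[
 \norm{\Psi_j^1[F]_l(r)}_{L^2}\le
 C\int_{[r_0,r]}e^{Cl|r-p'|}\norm{F_l(p')}_{L^2}|dp'| .
\]
For $K\ge C$, it follows that $\Psi_j^1$ is bounded on $\cY$ with norm
independent of $K$.

\step{Step 3. The fixed point.}
Divide \eqref{side} by $A$. By \eqref{N}, \eqref{low} and Step 2, its
first line has the form $Z^0+\mathcal LZ$, where
$|Z^0|\le C_K\varepsilon$ and $\mathcal L$ is linear with norm at most
$C/K$. We fix $K$ so that this norm is at most $1/2$.

Consider the second line. The entries of $\bar a_g$, and $\bar c_g$,
are finite sums of terms $p_1\Psi_0[p_2g]$ with monomials $p_1,p_2$.
The entries of $\nabla^2h$ are sums of the terms
\[
 \p_r^2h,\quad\p_rh,\quad J_i\p_rh,\quad J_ih,\quad J_iJ_jh,
\]
multiplied by polynomials in $\omega$ and $1/r$. The norm of $J_i$ on
$\mathcal H_l$ is $l$. By \eqref{low}, Step 2 and the algebra property,
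the second line is a map $\mathcal Q(Z)$ with
\[
 |\mathcal Q(Z)|\le C_K(|Z|+\varepsilon)^2,\qquad
 |\mathcal Q(Z)-\mathcal Q(Z')|\le C_K(|Z|+|Z'|+\varepsilon)|Z-Z'| .
\]
So for large $t$ the equation $Z=Z^0+\mathcal LZ+\mathcal Q(Z)$ has a
unique solution in a small ball of $\cY$ whose radius does not depend
on $t$. This solution satisfies $|Z|\le C_K\varepsilon$.

The same estimates hold on $\cD_0=\cD\cap\{|r-r_0|<\delta/2\}$ with the
same weight, because all the operators act along segments issued from
$r_0$. On $\cD_0$ the true family $(\p_r^2h_{kl})$ solves the same
equation, and has norm $O(\varepsilon)$ by \eqref{angular}. By
uniqueness it equals $Z$ there. Hence the family $h$ recovered from $Z$
is the required continuation, and \eqref{low} gives the estimate.
\end{proof}

\section{Proof of Lemma \ref{notentire}}\label{s4}

Suppose that $U$ is entire. We shall show that it is a polynomial, and
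then that this is impossible. Since $U$ is real, it suffices to work in
$\im s\ge0$. Put $g=e^{-s}U$ and $d=\gamma+5$. On the positive axis
$|g|\le Ce^{-s/2}$. Dividing \eqref{ode} by $2sA$, we get for
$|s|\ge1$
\begin{equation}\label{ode2}
 U''+\Big(\frac{A'}A-1\Big)U'+\frac{\cN_lU}{2sA}
 =O\Big(\frac1{|s|}\Big)
 \Big(1+\frac{1+|A'|}{|A|}\Big)\big(|U|+|U'|\big).
\end{equation}
The asymptotic expansion of Kummer's function \cite[13.7.2]{DLMF}
gives, uniformly for $0\le\arg s\le\pi$ and $|s|\to\infty$,
\begin{equation}\label{kummer}
\begin{aligned}
 A&=c_1s^{\gamma/2}\big(1+O(s^{-1})\big)
   +c_2(e^{-i\pi}s)^{-d/2}e^{-s}\big(1+O(s^{-1})\big),\\
 A'&=O(s^{\gamma/2-1})
   -c_2(e^{-i\pi}s)^{-d/2}e^{-s}\big(1+O(s^{-1})\big),
\end{aligned}
\end{equation}
with $c_1c_2\ne0$.

\step{Step 1. Polynomial growth for $|\arg s|\le\pi/4$.}
Let $s=\tau e^{i\theta}$ with $0\le\theta\le\pi/3$ and $\tau$ large.
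Put $m(\tau)=1+\sup_{[0,s]}|g|$. We integrate in $\cR_\alpha$ along
$[0,s]$, and in $I_\alpha g(\sigma)$ along
$[\sigma,0]\cup[0,\infty[$. This gives $|\cN_lU|\le C\tau^Nm(\tau)$.
In this sector $A'/A=O(1/\tau)$. So \eqref{ode2}, multiplied by
$e^{-s}$, gives
\[
 |g''+g'|\le C\tau^{-1}\big(m(\tau)+|g'|\big).
\]
Since $\cos\theta\ge1/2$, integration along the ray yields
$|g'|\le Cm(\tau)/\tau$. Hence $g$ and $\cN_lU$ grow at most
polynomially in the sector.

Apply the Phragm\'en--Lindel\"of principle in this sector to
$g(s)\exp(\frac12e^{i\pi/6}s)$, which grows at most polynomially on
both sides. With Cauchy's inequality we obtain
\begin{equation}\label{gdecay}
 |g|+|g'|\le Ce^{-c\tau},\qquad0\le\theta\le\pi/4 .
\end{equation}
On such a ray put $x=|U|$, $y=|U'|$ and $z=x/\tau+\tau^N$, with $N$
large. By \eqref{ode2}, the $\tau$-derivatives satisfy
\[
 \dot y\ge(\cos\theta-C/\tau)y-Cz,\qquad\dot z\le(y+Nz)/\tau .
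\]
Take $K$ large, and then $\tau_0$ large. If $y\ge Kz$ at some
$\tau\ge\tau_0$, these inequalities show that $y\ge Kz$ from then on.
So $\dot y\ge(\cos\theta-c/2)y$, which contradicts \eqref{gdecay}.
Thus $y\le Kz$, and $\dot x\le Kx/\tau+K\tau^N$. It follows that $U$
and $U'$, and by \eqref{ode2} also $U''$, grow at most polynomially for
$|\arg s|\le\pi/4$.

\step{Step 2. $U$ is of exponential type.}
On a large circle $|s|=R$, the two leading terms of $A$ in
\eqref{kummer} have comparable moduli only where $\re s=O(\log R)$.
There the argument of their quotient is $-R+\mathrm{const}+o(1)$.
Hence there are radii $R_i=R_0+2\pi i$, $i\in\mathbb N$, such that for
large $i$
\begin{equation}\label{good}
 |A|\ge c\big(R^{\gamma/2}+R^{-d/2}|e^{-s}|\big),\qquad
 |A'|\le C|A|\qquad\text{on }|s|=R=R_i .
\end{equation}
Let $m_k(R)=\max_{|s|\le R}|U^{(k)}|$. Take $|s|=R$ with
$\pi/4\le\arg s\le\pi$, and put $s_1=Re^{i\pi/4}$. Along the chord from
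$s$ to $s_1$ we have $|\sigma|\ge cR$, and $\re\sigma$ increases at a
rate at least $1/\sqrt2$. For $\sigma$ on the chord, we integrate along
$[\sigma,s_1]$ and then horizontally. By \eqref{gdecay},
\[
 |I_\alpha g(\sigma)|\le Cm_0(R)|e^{-\sigma}|+CR^N .
\]
Integrating next along $[0,s_1]\cup[s_1,s]$, we find
\[
 |\cR_\alpha g(s)|\le CR^{-\alpha}m_0(R)|e^{-s}|+CR^N .
\]
The same bound holds for $sg$, with $Rm_0$ in place of $m_0$. Since
$\alpha_2=d/2$ and $\alpha_0=d/2-1$, formula \eqref{N} gives
\[
 |\cN_lU(s)|\le CR^{1-d/2}m_0(R)|e^{-s}|+CR^N .
\]
By \eqref{ode2}, \eqref{good} and Step 1,
$m_2(R_i)\le C\mu(R_i)$, where $\mu(R)=\max\{m_0(R),m_1(R),R^N\}$.

The right derivative of $m_k$ is at most $m_{k+1}$. So
$\mu'(R_i)\le C\mu(R_i)$. By Hadamard's three circles theorem,
$R\mu'/\mu$ is nondecreasing. Since $R_{i+1}/R_i$ is bounded, we get
$\mu'\le C\mu$ for all large $R$. Hence $|U(s)|\le Ce^{C|s|}$.

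\step{Step 3. Growth on the negative axis.}
For $b>0$ let
\[
 E_bU(s)=\frac1{\Gamma(b)}\int_0^\infty\tau^{b-1}e^{-\tau}U(s+\tau)\,d\tau .
\]
Then $I_bg=e^{-s}E_bU$, $E_bE_{b'}=E_{b+b'}$ and
$E_{d-2}=E_d(1-\p_s)^2$. Let $s=-x$ with $x$ large, and put
$m(x)=1+\sup_{[-x,0]}|U|$. We have
\[
 \cR_\alpha g(-x)=\frac{x^{-\alpha}e^x}{\Gamma(\alpha)}\fp\int_0^x
 \Big(1-\frac\tau x\Big)^{\nu-\alpha-1}\tau^{\alpha-1}e^{-\tau}
 E_\alpha U(-x+\tau)\,d\tau .
\]
For $\tau\le x/2$ the first factor is $1+O(\tau/x)$. The range
$\tau\ge x/2$ contributes $O(x^Ne^{-x/2}m(x))$ to the integral. Thus
\begin{equation}\label{neg}
 \cR_\alpha g(-x)=x^{-\alpha}e^x\big(E_{2\alpha}U(-x)+O(m(x)/x)\big).
\end{equation}
Insert this in \eqref{N}, and use $E_d(sU)=sE_dU+O(m)$ and
$C_0=-2C_2/((\gamma+2)(\gamma+3))$. With
$C'=2(2\pi)^{-3/2}C_2/(\gamma+2)$, we obtain
\[
 \cN_lU=-2sC'x^{-d/2}e^x\big(E_dU-E_{d-2}U+O(m/x)\big).
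\]
By \eqref{Av} and \eqref{neg}, $A=-C'x^{-d/2}e^x(1+O(1/x))$. By
\eqref{kummer}, $A'/A=-1+O(1/x)$. Put $w=U''-2U'$, so that
$E_dU-E_{d-2}U=-E_dw$. Then \eqref{ode2} becomes
\begin{equation}\label{renewal}
 |w(-x)-E_dw(-x)|\le Cx^{-1}\big(m(x)+|U'(-x)|\big).
\end{equation}

Let $\Theta(x)=\exp(x^{3/5})$, and suppose that $|w(-x)|/\Theta(x)$ is
unbounded. Then there are arbitrarily large $x$ at which this quotient
attains its maximum $\mu\ge1$ over $[0,x]$. Integrating $U''-2U'=w$
from $0$ gives
\[
 |U'(-x)|\le C\mu\Theta(x),\qquad m(x)\le C\mu x^{2/5}\Theta(x).
\]
By concavity, $\Theta(x-\tau)\le\Theta(x)\exp(-\frac35\tau x^{-2/5})$
for $0\le\tau\le x$. Using Step 1 for $\tau>x$, we get
\[
 |E_dw(-x)|\le\mu\Theta(x)\big(1+\tfrac35x^{-2/5}\big)^{-d}+O(x^Ne^{-x}).
\]
Now \eqref{renewal} gives $cx^{-2/5}\le Cx^{-3/5}$, which is false for
large $x$. Therefore $|w(-x)|\le C\Theta(x)$, and
$|U(-x)|\le C\exp(2x^{3/5})$.

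\step{Step 4. Conclusion.}
The sector $\pi/4\le\arg s\le\pi$ has opening less than $\pi$. By Steps
1--3 and the Phragm\'en--Lindel\"of principle,
$|U|\le C\exp(C|s|^{3/5})$ in it, hence in the whole plane. The sector
$\pi/4\le\arg s\le7\pi/4$ has opening $3\pi/2$, and $3/5<2/3$. A second
application of the principle shows that $U$ grows at most polynomially.
So $u=PU$ is a polynomial in $v$.

It follows that
\[
 \lambda u(v)=\frac{L(Mu)}M(v)=\int|v-v_*|^\gamma p(v,v_*)M(v_*)\,dv_*,
\]
where $p$ is a polynomial with $p(-v,-v_*)=(-1)^lp(v,v_*)$. Let
$v=r\omega$ with $P(\omega)\ne0$ and $r\to\infty$, and expand
$|v-v_*|^\gamma$ in powers of $v_*/r$. The odd moments of $M$ vanish.
So the right side has an asymptotic expansion in the powers
$r^{\gamma+l+2i}$, $i\in\mathbb Z$. The left side is a nonzero finite
sum of powers $r^{l+2i}$. Since $\gamma\notin2\mathbb Z$, this is a
contradiction. \qed

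\section{Proof of Lemma \ref{ground}}\label{s5}

Let $e_n=MP\,\ell_n(s)$, where $\ell_n$ is the positive multiple of the
Laguerre polynomial $L_n^{(l+1/2)}$ for which $\norm{e_n}=1$. Then
$e_n\in\ker L$ exactly when $n<n_l$, where $n_0=2$, $n_1=1$ and $n_l=0$
for $l\ge2$. Put $\Lambda_{nm}=\langle Le_n,e_m\rangle$. By Lemma
\ref{tri}, these numbers grow at most polynomially in $n$ and $m$.

\begin{lem}\label{sign}
If $n,m\ge n_l$ and $n\ne m$, then $\Lambda_{nm}<0$.
\end{lem}

\begin{proof}
Let $\mathcal E_\tau(u,u')$ be the form \eqref{form}, with
$|v-v_*|^\gamma$ replaced by $e^{-\tau|v-v_*|^2/4}$. As in the
classical computation of bracket integrals \cite{CC}, we evaluate it on
the generating function $u_p=e^{p\cdot v-|p|^2/2}$, $p\in\R^3$.

Put $v=(Y'+Y)/\sqrt2$ and $v_*=(Y'-Y)/\sqrt2$, so that $Y,Y'$ are
independent standard Gaussian vectors. Let $\Omega_Y=Y\times\nabla_Y$.
Then
\begin{gather*}
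 \mathcal E_\tau(u,u')=2\,\mathbb E\big[e^{-\tau|Y|^2/2}\,
 \Omega_Y(u+u_*)\cdot\Omega_Y(u'+u'_*)\big],\\
 u_p(v)+u_p(v_*)=2e^{p\cdot Y'/\sqrt2-|p|^2/2}\cosh(p\cdot Y/\sqrt2).
\end{gather*}
On the last factor $\Omega_Y$ acts as $-\Omega_p$. With
$\theta=1/(1+\tau)$, Gaussian integration gives
\begin{gather*}
 \mathcal E_\tau(u_p,u_q)=8\theta^{3/2}
 e^{-(1-\theta)(|p|^2+|q|^2)/4}\,G(p,q),\\
 G(p,q)=e^{p\cdot q/2}\,\Omega_p\cdot\Omega_q\cosh(\theta p\cdot q/2).
\end{gather*}
The kernel $G$ is a product of two positive semidefinite kernels, so it
is positive semidefinite. It is invariant under rotations, and each of
its homogeneous terms has the same degree in $p$ and in $q$. Hence its
component along $P(p)P(q)$ is $\sum_jd_j|p|^{2j}|q|^{2j}$ with
$d_j=d_j(\theta)\ge0$. The component of $u_p$ along $P(p)$ is
$\sum_n(-1)^nb_n|p|^{2n}P(v)\ell_n(s)$ with $b_n>0$. Comparing
coefficients, we obtain
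\[
 b_nb_m\,\mathcal E_\tau(P\ell_n,P\ell_m)=8\theta^{3/2}
 \sum_{j\le\min(n,m)}d_j\,
 \frac{\big((1-\theta)/4\big)^{n+m-2j}}{(n-j)!\,(m-j)!}.
\]
The form $\mathcal E_\tau$ vanishes exactly on the collision
invariants. So $d_j=0$ for $j<n_l$, and $d_{n_l}>0$. Thus for distinct
$n,m\ge n_l$, the number $\mathcal E_\tau(P\ell_n,P\ell_m)$ is zero for
$\tau=0$ and positive for $\tau>0$. The lemma follows from
\[
 |v-v_*|^\gamma=c\int_0^\infty
 \big(1-e^{-\tau|v-v_*|^2/4}\big)\tau^{-1-\gamma/2}d\tau .\qedhere
\]
\end{proof}

\begin{proof}[Proof of Lemma \ref{ground}]
All indices below are at least $n_l$.

\step{Step 1. Positivity.}
Write $\vpi=\sum c_ne_n$. The sequence $(c_n)$ decreases rapidly. Since
$\lambda=\lambda_1$, it minimizes
$\sum\Lambda_{nm}c_nc_m/\sum c_n^2$. By Lemma \ref{sign}, replacing
$c_n$ by $|c_n|$ would lower this quotient unless all $c_n$ have the
same sign. So we may assume $c_n\ge0$. The equation
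$\sum_m\Lambda_{nm}c_m=\lambda c_n$ then gives $c_n>0$ for all $n$.

Each polynomial $\ell_n(-x)$ has nonnegative coefficients in $x$. The
series $U=\sum c_n\ell_n$ may be differentiated termwise at $0$. So
$U(-x)$ has nonnegative Taylor coefficients. Suppose that $U$ is
holomorphic near $[-\rho_*^2/2,0]$. By Pringsheim's theorem its Taylor
series has a radius of convergence $x_1>\rho_*^2/2$. By Tonelli's
theorem, $\sum c_n\ell_n(-x)<\infty$ for $0<x<x_1$.

Fix $x\in\,]\rho_*^2/2,x_1[$ and put $w_n=\ell_n(-x)>0$. Perron's
formula \cite[Theorem 8.22.3]{Sz} gives
\[
 w_n\sim Cn^{-1/4}e^{2\sqrt{nx}},\qquad
 \ell_n'(-x)\sim-\sqrt{n/x}\,w_n,\qquad
 \ell_n''(-x)\sim(n/x)\,w_n .
\]
Comparing with a slightly larger value of $x$, we see that
\begin{equation}\label{sum}
 \sum_nn^Nc_nw_n<\infty\qquad\text{for every }N .
\end{equation}

\step{Step 2. A subsolution.}
By \eqref{ode}, the function $Le_n/(MP)$ is entire in $s$. Its Laguerre
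coefficients $\Lambda_{nm}$ decrease rapidly in $m$, and are negative
for $m>n$. So Tonelli's theorem applies again:
\[
 \sum_m\Lambda_{nm}w_m=\frac{Le_n}{MP}\Big|_{s=-x} .
\]
We estimate the right side by \eqref{ode}. On the disc $|s|\le x$ we
have $|\ell_n|\le w_n$. Also $\int_x^\infty s^Ne^{-s}|\ell_n|\,ds$ is
bounded in $n$, because $\norm{e_n}=1$. Hence Lemma \ref{riesz} gives
$|\cN_l\ell_n(-x)|\le Cw_n$, and therefore
\[
 \sum_m\Lambda_{nm}w_m=\big(2A(-x)+o(1)\big)\,n\,w_n .
\]
Here $A(-x)<0$, since $x>\rho_*^2/2$. Put
$\tilde\Lambda_{nm}=\Lambda_{nm}-\lambda\delta_{nm}$. There is $n_*$
such that
\begin{equation}\label{sub}
 \sum_m\tilde\Lambda_{nm}w_m<0\qquad\text{for }n>n_* .
\end{equation}
Moreover, Lemma \ref{sign} gives
$\sum_m|\tilde\Lambda_{nm}|w_m\le C(1+n)^Nw_n$.

\step{Step 3. Conclusion.}
The quotients $y_n=w_n/c_n$ tend to infinity. So the set
\[
 E=\Big\{n:\ y_n>\max_{m\le n_*}y_m\Big\}
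\]
is not empty, and it contains only indices $n>n_*$. By \eqref{sub} and
$\sum_m\tilde\Lambda_{nm}c_m=0$,
\[
 0>\sum_{n\in E}c_n\sum_m\tilde\Lambda_{nm}w_m
 =\sum_{n\in E}\sum_m\tilde\Lambda_{nm}c_nc_m(y_m-y_n).
\]
The double sum converges absolutely, by \eqref{sum} and the symmetry of
$\tilde\Lambda$. The terms with $m\in E$ cancel by antisymmetry. For
$m\notin E$ we have $\tilde\Lambda_{nm}<0$ and $y_m<y_n$, so these
terms are positive. This contradiction proves the lemma.
\end{proof}

\end{document}
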